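# Global Strong Solutions for Rigid Bodies Moving in a 2D Compressible Viscous Fluid with Large Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar barotropic compressible fluid interacting with rigid bodies, or with any smooth structure having finitely many degrees of freedom. The shear viscosity is constant, the bulk viscosity is $\rho^\beta$ with $\beta>1$, and the Navier slip condition holds on the moving walls. For data of arbitrary size, we prove that the strong solution exists until the geometry degenerates, which for rigid bodies means a collision. In particular, a single body of any smooth shape in an unbounded fluid has a global strong solution, and so does a rigid body with a fluid-filled cavity. Existence also holds for densities with vacuum. The proof adapts the conformal representation of the effective viscous flux of Fan, Li and Li. In conformal charts that move with the structure the particle velocity is tangent to the wall, so the reflected part of the kernel produces a commutator, and the acceleration of the structure does not appear.

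## 1. Introduction and main results

The position of the structure is a point $q$ of an open set $\mathcal Q\subset\mathbb R^k$. For each $q$ the fluid occupies a connected domain $\Omega(q)\subset\mathbb R^2$, either bounded or exterior. Its boundary consists of finitely many disjoint curves $\sigma_j(q,\cdot)$, which are embeddings of the circle and are $C^\infty$ in both variables. The wall velocity is $E\dot q$, where $E=\partial_q\sigma_j$.

The density $\rho$ and the velocity $u$ satisfy, in $\Omega(q(t))$,
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)=\operatorname{div}\mathbb T, \tag{1.1}
$$
$$
\mathbb T=2\mu\,\mathbb Du+(\lambda\operatorname{div}u-P)I,\qquad \lambda=\rho^\beta,\qquad P=\rho^\gamma-\bar\rho^{\,\gamma}. \tag{1.2}
$$
Here $\mu>0$ and $\mathbb Du$ is the symmetric gradient. In an exterior domain $\bar\rho>0$ is the density at infinity, and in a bounded domain we put $\bar\rho=0$. Let $n$ be the unit normal pointing out of the fluid and $\tau=n^\perp$. On $\partial\Omega(q(t))$ we impose the Navier condition with constant friction $\alpha\ge0$:
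$$
(u-E\dot q)\cdot n=0,\qquad \big(\mathbb Tn+\alpha(u-E\dot q)\big)\cdot\tau=0. \tag{1.3}
$$
The structure obeys
$$
M\ddot q+\nabla\Pi(q)=-\int_{\partial\Omega}E^{T}\mathbb Tn\,ds, \tag{1.4}
$$
where $M$ is a constant symmetric positive definite matrix and $\Pi\in C^\infty(\mathcal Q)$ is bounded below. The initial conditions are
$$
(\rho,\rho u,q,\dot q)|_{t=0}=(\rho_0,\rho_0u_0,q_0,q_1). \tag{1.5}
$$

For rigid bodies, $q$ lists the centres of mass and the angles, $M$ contains the masses and moments of inertia, and $\mathcal Q$ is the set of configurations without contact. Then (1.4) is Newton's law. Bodies on springs and elastic walls with finitely many modes are also included.

For an incompressible planar fluid, large-data strong solutions are known to exist up to the first collision. See Takahashi [22], and Takahashi and Tucsnak [23] for a disc in the whole plane. For a compressible fluid, global results of this kind are available for the one-dimensional piston problem; see [19] and its references. In higher dimensions, large data have been treated at the level of weak solutions, by Desjardins and Esteban [6], Feireisl [11] and, with slip, Nečasová, Ramaswamy, Roy and Schlömerkemper [20]. The strong solutions of Boulakia and Guerrero [3], Hieber and Murata [15], Haak, Maity, Takahashi and Tucsnak [14], and Galdi, Mácha and Nečasová [13] are local in time or start near an equilibrium.

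In a fixed domain, the viscosity law (1.2) does permit a large-data theory. Vaigant and Kazhikhov [24] treated $\beta>3$, and Huang and Li [17] treated $\beta>4/3$ on the torus. Fan, Li and Li [10] obtained $\beta>4/3$ in bounded simply connected domains with slip. Recently Fan, Jiang, Li and Lü [8, 9] reached $\beta>1$, and Wang and Zhang [25] treated a model with Poisson coupling in domains with holes. The case $\beta=1$ has been studied on the torus [7] and in the plane [18]. In all these works the boundary is absent or at rest. Our aim is to obtain large-data strong solutions when the boundary is moved by the fluid.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega(q(t)))$, and $\int$ without a domain means integration over $\Omega(q(t))$. The material derivative is $\dot h=D_th=h_t+u\cdot\nabla h$, and $\nabla^\perp=(-\partial_2,\partial_1)$. We set $W^{2,1}_p=L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p)$. Spaces on the moving domain are defined through a smooth change of variables onto $\Omega(q_0)$.

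**Definition 1.1.** A triple $(\rho,u,q)$ is a *strong solution* if $q$ takes values in $\mathcal Q$, the derivatives in (1.1) and (1.4) are locally integrable functions, (1.1)–(1.4) hold almost everywhere, and (1.5) holds.

**Theorem 1.1.** *Let $\beta>1$ and $\gamma>1$. Suppose that $q_0\in\mathcal Q$, $q_1\in\mathbb R^k$,*
$$
\rho_0-\bar\rho\in H^1\cap W^{1,4},\qquad \inf\rho_0>0,\qquad u_0\in H^2,
$$
*and that $(u_0,q_1)$ satisfies (1.3). Then (1.1)–(1.5) has a unique maximal strong solution on an interval $[0,T^*)$ such that, for every $T<T^*$,*
$$
\rho-\bar\rho\in C([0,T];H^1\cap W^{1,4}),\quad \inf\rho>0,\quad u\in W^{2,1}_2\cap W^{2,1}_4,\quad q\in W^{2,4}(0,T). \tag{1.6}
$$
*Either $T^*=\infty$, or $q(t)$ converges to a point of $\partial\mathcal Q$ as $t\to T^*$.*

The second result allows vacuum.

**Theorem 1.2.** *Let $\beta>1$ and $\gamma>1$. Suppose that $q_0\in\mathcal Q$, $q_1\in\mathbb R^k$, $\rho_0\ge0$, $\rho_0\not\equiv0$, $\rho_0-\bar\rho\in H^1\cap W^{1,4}$ and $u_0\in H^1$, with $(u_0-Eq_1)\cdot n=0$ on the boundary. Then there is a strong solution on an interval $[0,T^*)$, with the same alternative for $T^*$, such that for every $T<T^*$*
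$$
\begin{gathered}
\rho-\bar\rho\in L^\infty(0,T;H^1\cap W^{1,4}),\qquad u\in L^\infty(0,T;H^1)\cap L^{9/8}(0,T;W^{2,4}),\\
\sqrt\rho\,\dot u\in L^2(0,T;L^2),\qquad \sqrt t\,\dot u\in L^2(0,T;H^1),\qquad \ddot q\in L^2(0,T).
\end{gathered}\tag{1.7}
$$

**Remark 1.1.** For one rigid body in the whole plane, or for a fluid filling a cavity in a free rigid body, $\mathcal Q=\mathbb R^3$. Hence $T^*=\infty$ for every shape and all data. For several bodies, in the plane or in a fixed container, $T^*<\infty$ only if two walls touch at time $T^*$.

**Remark 1.2.** To our knowledge, these are the first large-data regularity results for a compressible fluid coupled to a moving structure in more than one dimension. For fixed boundaries the range $\beta>1$ is due to [8, 9], and we do not claim it as new. We do not decide whether collisions occur. The case $\beta=1$, the no-slip condition, and uniqueness in Theorem 1.2 are not treated.

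We now outline the argument. Put
$$
d=\operatorname{div}u,\qquad \omega=\operatorname{curl}u,\qquad \nu=2\mu+\lambda,\qquad F=\nu d-P,\qquad \theta(\rho)=2\mu\log\rho+\rho^\beta/\beta .
$$
Then (1.1) gives
$$
\rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad D_t\theta(\rho)+P=-F. \tag{1.8}
$$
An upper bound for $\rho$ therefore follows from a bound for the integral of $F$ along trajectories.

The key idea of [10] is to represent $F$ by pulling back the Neumann function of the disc with a Riemann map. The condition $u\cdot n=0$ then turns the reflected singularity into a commutator. In our problem $u\cdot n\ne0$, the domain is unknown and in general multiply connected, and the normal acceleration on the wall contains $\ddot q$, which the energy does not control. We deal with this in three steps.

1. We use local conformal charts $\Phi(x,q)$ that follow the structure. The velocity $D_t\Phi$ of a particle in such a chart is tangent to the flattened wall, so the cancellation of [10] survives. The resulting formula does not contain $\ddot q$.
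2. We truncate the kernel at a radius $r$. A fixed radius gives all Lebesgue norms of the density. A small time-dependent radius gives its supremum, with the larger scales estimated by Sobolev's inequality in the spirit of [4].
3. We correct $\dot u$ by a quadratic term so that it becomes an admissible test field together with $\ddot q$. The boundary terms containing $\ddot q$ then give the kinetic quadratic form of the structure, with a favourable sign.

The estimate of the Lebesgue norms of $\rho$ follows [24], and the logarithmic estimate follows [17]. The use of $\dot u$ goes back to Hoff [16], and its treatment at a fixed slip boundary to Cai and Li [5].

Section 2 collects the tools. Section 3 bounds the density, Section 4 gives the remaining estimates, and Section 5 proves the theorems.

## 2. Preliminaries

Extend $E$ to a smooth function of $(x,q)\in\mathbb R^2\times\mathcal Q$. Let $\delta(x,q)$ be a smooth function which near $\partial\Omega(q)$ is the signed distance, negative in the fluid. We take both with bounded support in $x$, locally uniformly in $q$, and extend $n$ as $\nabla\delta$. On the boundary, $\partial_q\delta=-E^Tn$. Thus the first condition in (1.3) says that $D_t\delta=0$ there.

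We begin with the local theory.

**Lemma 2.1.** *Assume the hypotheses of Theorem 1.1, with $u_0\in H^2$ weakened to $u_0\in H^1\cap W^{3/2,4}$. There is a unique maximal solution in the class (1.6). On compact subintervals of $(0,T^*)$ we have $\ddot q\in W^{1,4}$ and, in Lagrangian coordinates, $\dot u\in W^{2,1}_2\cap W^{2,1}_4$.*

*Proof.* Let $X$ be the flow of $u$ and $v=u\circ X$. Then $X=\mathrm{id}+\int_0^tv$ and $\rho\circ X=\rho_0/\det\nabla X$. The momentum equation and the first boundary condition become, on $\Omega(q_0)$,
$$
\rho_0v_t=\operatorname{div}\big((\mathbb T\circ X)\operatorname{cof}\nabla X\big),\qquad \nabla\delta(X,q)\cdot v+\partial_q\delta(X,q)\cdot\dot q=0 .
$$
The tangential condition and (1.4) are written through $X$, with $n=\nabla\delta(X,q)$. Conversely, the boundary condition above keeps $\delta(X,q)=0$. For short times $X$ is therefore a diffeomorphism onto $\Omega(q(t))$, and the two formulations are equivalent.

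Freezing the coefficients at $t=0$ gives the equation $M\ddot q=f_0$, followed by
$$
\rho_0v_t-\operatorname{div}(2\mu\mathbb Dv+\rho_0^\beta\operatorname{div}v\,I)=f,\qquad v\cdot n=E\dot q\cdot n+g_1,\qquad (2\mu\mathbb Dv\,n+\alpha v)\cdot\tau=g_2 .
$$
The leading coefficients are uniformly continuous, and the complementing condition follows from Korn's inequality in the half-plane. By Solonnikov's theorem [21], for $p=2,4$ this problem has a unique solution in $W^{2,1}_p$, with the corresponding estimate, for compatible data
$$
f\in L^p,\quad g_1\in W_p^{2-1/p,\,1-1/2p},\quad g_2\in W_p^{1-1/p,\,1/2-1/2p},\quad v(0)\in W^{2-2/p,p}.
$$

Consider a bounded set of pairs $(v,q)\in(W^{2,1}_2\cap W^{2,1}_4)\times W^{2,4}$ with the given initial values. There $X-\mathrm{id}$ is $O(T^{1/2})$ in $L^\infty(0,T;H^2)$ and $O(T^{1/4})$ in $C^{1/2}([0,T];W^{2,4})$. Since $v\in C([0,T];W^{3/2,4})$, the right side of (1.4) is bounded in time. Hence the remainders $f_0,f,g_1,g_2$ are smooth functions of $(v,q)$ whose Lipschitz constants tend to zero with $T$. The contraction principle gives local existence and uniqueness.

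For the last assertion we use Angenent's device [1]. The functions $(v,\dot q)(at)$ solve the same system with a parameter $a$ multiplying the right sides of the evolution equations. The fixed point depends smoothly on $a$ near $1$. So $tv_t$ and $t\ddot q$ lie in the same spaces as $v$ and $\dot q$. Restarting at later times finishes the proof. ∎

The following inequalities are standard. See [12] for (2.4), and [2, 5] for (2.3). In an exterior domain they follow by localization. The constants are uniform for $q$ in a compact set, since the domains are locally smooth deformations of one another.

**Lemma 2.2.** *For $2\le\ell<\infty$,*
$$
\|h\|_\ell\le C\sqrt\ell\,\|h\|_2^{2/\ell}\|h\|_{H^1}^{1-2/\ell}. \tag{2.1}
$$
*If $w\cdot n=0$ on the boundary and $j\in\{0,1\}$, then*
$$
\|w\|_{W^{j+1,\ell}}\le C_\ell\big(\|\operatorname{div}w\|_{W^{j,\ell}}+\|\operatorname{curl}w\|_{W^{j,\ell}}+\|w\|_\ell\big), \tag{2.2}
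$$
$$
\|\nabla w\|_\infty\le C\big(1+\|\operatorname{div}w\|_\infty+\|\operatorname{curl}w\|_\infty+\|w\|_\infty\big)\log(e+\|w\|_{W^{2,4}}). \tag{2.3}
$$
*Let $S\subset\Omega$ satisfy $|S|\ge c$ if $\Omega$ is bounded, and $|\Omega\setminus S|\le1/c$ if $\Omega$ is exterior. Then, for vector fields $\xi$ and scalar functions $h$,*
$$
\|\xi\|_{H^1}\le C_c(\|\mathbb D\xi\|_2+\|\xi\|_{L^2(S)}),\qquad \|h\|_{H^1}\le C_c(\|\nabla h\|_2+\|h\|_{L^2(S)}). \tag{2.4}
$$

Next we record three consequences of the boundary conditions. From now on $w=u-E\dot q$. A pair $(\xi,c)\in H^1\times\mathbb R^k$ is called *admissible* if $(\xi-Ec)\cdot n=0$ on the boundary.

**Lemma 2.3.** *(i) For every admissible pair,*
$$
\int\rho\dot u\cdot\xi+(M\ddot q+\nabla\Pi)\cdot c+\int\mathbb T:\nabla\xi+\alpha\int_{\partial\Omega}w\cdot(\xi-Ec)\,ds=0. \tag{2.5}
$$
*(ii) The pair $(\dot u-b,\ddot q)$ is admissible, where*
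$$
b=-\nabla^2_{x,q}\delta\big[(u,\dot q),(u,\dot q)\big]\,n .
$$
*(iii) On the boundary $\omega=\omega_b:=a_1(x,q)\cdot u+a_2(x,q)\cdot\dot q$, where $a_1,a_2$ are smooth and have bounded support in $x$. Moreover, for $p=2,4$,*
$$
\|\nabla F\|_p+\|\nabla\omega\|_p\le C\big(\|\rho\dot u\|_p+\|u\|_{W^{1,p}}+|\dot q|\big). \tag{2.6}
$$

*Proof.* For (i), integrate (1.1) against $\xi$, split $\xi=Ec+(\xi-Ec)$ on the boundary, and use (1.3) and (1.4). Part (ii) is the identity $D_t^2\delta=0$ on the boundary.

For (iii), we have on the boundary
$$
2\tau\cdot\mathbb Du\,n=\omega+2\,\partial_\tau u\cdot n,\qquad \partial_\tau u\cdot n=\partial_\tau(E\dot q\cdot n)-u\cdot\partial_\tau n .
$$
Together with (1.3) this gives $\omega=\omega_b$. By (1.8), $\mu\Delta\omega=\operatorname{curl}(\rho\dot u)$. The $W^{1,p}$ estimate for the Dirichlet problem bounds $\nabla\omega$, and (1.8) then bounds $\nabla F$. ∎

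Finally we introduce the charts, identifying $\mathbb R^2$ with $\mathbb C$.

**Lemma 2.4.** *Let $q_*\in\mathcal Q$ and $x_*\in\partial\Omega(q_*)$. For $(x,q)$ near $(x_*,q_*)$ with $x\in\overline{\Omega(q)}$, there is a smooth map $\Phi(x,q)$ which is holomorphic and bi-Lipschitz in $x$. It sends fluid points into the upper half-plane and boundary points into the real axis.*

*Proof.* Let $\sigma_j$ be the curve through $x_*$. The component of $\widehat{\mathbb C}\setminus\sigma_j(q,\cdot)$ containing $\Omega(q)$ is simply connected. Let $\varphi$ be its Riemann map onto the disc, normalized at a fixed interior point. Then $\log|\varphi|$ is a multiple of the Green function of a smoothly varying domain. By elliptic regularity $\varphi$ is smooth in $(x,q)$ up to the boundary, and by Hopf's lemma $\varphi'\neq0$ there. Compose $\varphi$ with a Möbius map onto the half-plane whose pole is not $\varphi(x_*)$. ∎

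## 3. A priori estimates (I): the bound for the density

In Sections 3 and 4, $(\rho,u,q)$ is the solution of Lemma 2.1 on $[0,T]$, and $q([0,T])$ lies in a compact set $K\subset\mathcal Q$. Constants may depend on $K$, the parameters, and upper bounds for $T$, $|q_1|$, $\|\rho_0\|_\infty$, $\|\rho_0-\bar\rho\|_2$ and $\|u_0\|_{H^1}$. In a bounded domain they may also depend on a lower bound for the mass. They never depend on $\inf\rho_0$. Set
$$
\mathcal D=\int\big(2\mu|\mathbb Du|^2+\lambda d^2\big)+\alpha\int_{\partial\Omega}|w|^2ds,\qquad A^2=\int\rho|\dot u|^2+|\ddot q|^2,\qquad R=1+\sup_{[0,T]}\|\rho\|_\infty .
$$

We start with the energy. Let $e(\rho)=\big(\rho^\gamma-\bar\rho^{\,\gamma}-\gamma\bar\rho^{\,\gamma-1}(\rho-\bar\rho)\big)/(\gamma-1)$.

**Lemma 3.1.** *We have*
$$
\sup_{[0,T]}\Big(\int\big(\rho|u|^2+e(\rho)\big)+|\dot q|^2\Big)+\int_0^T\mathcal D\,dt\le C, \tag{3.1}
$$
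*where the constant does not depend on $K$ or $T$. Moreover,*
$$
\|\xi\|_{H^1}\le C\big(\|\mathbb D\xi\|_2+\|\sqrt\rho\,\xi\|_2\big),\qquad \|F\|_{H^1}\le C\big(\|\nabla F\|_2+\|F/\sqrt\nu\|_2\big). \tag{3.2}
$$
*In particular, $\|u\|_{H^1}^2\le C(1+\mathcal D)$.*

*Proof.* Take $(\xi,c)=(u,\dot q)$ in (2.5) and use $\frac d{dt}\int e(\rho)=-\int Pd$. This gives (3.1). By (3.1) and conservation of mass, the set $S=\{c\le\rho\le1/c\}$ satisfies the hypothesis of (2.4) for a suitable $c>0$. This gives (3.2). ∎

We now construct the kernel. Let $\mathcal N(z)$ be $-\frac1{2\pi}\log|z|$ multiplied by a smooth radial cutoff which equals $1$ near $0$ and is supported in the unit disc. Put $\mathcal N_r(z)=\mathcal N(z/r)$.

Cover the compact set $\{(x,q):q\in K,\ x\in\partial\Omega(q)\}$ by finitely many charts $\Phi_i$ from Lemma 2.4. Choose smooth functions $\eta_i(x,q)$ supported in these charts whose sum is $1$ near that set, and let $\eta_0=1-\sum_{i\ge1}\eta_i$. With $z=\Phi_i(x,q)$ and $\zeta=\Phi_i(y,q)$, define
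$$
G_r(x,y)=\eta_0(x,q)\,\mathcal N_r(x-y)+\sum_{i\ge1}\eta_i(x,q)\big[\mathcal N_r(z-\zeta)+\mathcal N_r(\bar z-\zeta)\big]. \tag{3.3}
$$
There is $r_*\in(0,1)$ such that, for $r\le r_*$, each bracket is supported inside its chart and the first term vanishes for $y$ near the boundary.

Each bracket is even under $\zeta\mapsto\bar\zeta$. Conformal maps preserve normal directions and multiply the Laplacian by $|\Phi_i'|^2$. Also $|\bar z-\zeta|\ge|z-\zeta|$. Hence, for $x\in\Omega$,
$$
-\Delta_yG_r=\delta_x-\kappa_r,\qquad \partial_{n_y}G_r=0,\qquad |\kappa_r|\le Cr^{-2},\qquad |\nabla_yG_r|\le C|x-y|^{-1}, \tag{3.4}
$$
and these kernels vanish for $|x-y|>C_0r$. We write
$$
I_sh(x)=\int_{\Omega\cap B(x,C_0r)}|x-y|^{s-2}|h(y)|\,dy,\qquad \psi_r(x)=\int\nabla_yG_r(x,y)\cdot(\rho u)(y)\,dy .
$$

The next result is the moving-boundary version of the commutator estimate of [10].

**Proposition 3.1.** *Let $r=r(t)\in(0,r_*]$ be absolutely continuous, and let $P_-=\max(-P,0)$. Then $|\psi_r|\le CI_1(\rho u)$ and*
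$$
D_t\big(\theta(\rho)+\psi_r\big)\le P_-+C\Big(r^{-2}I_2F+I_1\nabla\omega_b+g\,I_s(\rho u)+I_s(g\rho u)+\frac{|r'|}{r}I_1(\rho u)\Big). \tag{3.5}
$$
*The pair $(s,g)$ can be chosen in either of two ways:*

*(a) $s\in(0,1)$ is arbitrary, and $g\ge0$ is a function with $\|g\|_{2/s}\le C_s(1+\|u\|_{H^1})$;*

*(b) $s=1/2$, and $g=1+\|u\|_{W^{1,4}}$ is constant in space.*

*Proof.* By (3.4),
$$
F(x)=\int\kappa_rF+\int\nabla_yG_r\cdot\nabla F .
$$
Insert (1.8). Since $\omega-\omega_b$ vanishes on the boundary, we may replace $\nabla^\perp\omega$ by $\nabla^\perp\omega_b$ in the last integral.

Let $\mathcal L=\partial_t+u(x)\cdot\nabla_x+u(y)\cdot\nabla_y$. The measure $\rho\,dy$ is transported by the flow, so
$$
D_t\psi_r=\int\nabla_yG_r\cdot\rho\dot u+\int\mathcal L\nabla_yG_r\cdot\rho u .
$$
Combining these identities with the second equation in (1.8) gives
$$
D_t(\theta+\psi_r)+P=-\int\kappa_rF+\mu\int\nabla_yG_r\cdot\nabla^\perp\omega_b+\int\mathcal L\nabla_yG_r\cdot\rho u .
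$$
It remains to prove that
$$
|\mathcal L\nabla_yG_r|\le C\,\frac{g(x)+g(y)}{|x-y|^{2-s}}+C\,\frac{|r'|}{r\,|x-y|}. \tag{3.6}
$$

In a boundary chart, the $y$-gradient of the bracket in (3.3) is
$$
-\nabla\Phi_i(y)^T\big[\nabla\mathcal N_r(z-\zeta)+\nabla\mathcal N_r(\bar z-\zeta)\big].
$$
Differentiating $r$ produces the last term of (3.6). Differentiating $\eta_i$ or $\nabla\Phi_i$ produces terms bounded by $C(1+|u(x)|+|u(y)|)\,|x-y|^{-1}$, with $x$ and $y$ in a bounded set. These are covered by including in $g$ the restriction of $1+|u|$ to that set.

The main terms arise from differentiating $z-\zeta$ and $\bar z-\zeta$. Put
$$
V=D_t\Phi_i=\nabla\Phi_i\,u+\partial_q\Phi_i\,\dot q .
$$
A boundary particle stays on the boundary, so its image stays on the real axis. Therefore $V$ is real on that axis. Regard $V$ as a function of $z$, multiply it by a real cutoff equal to $1$ at all points that occur, and extend it by $\widetilde V(\bar z)=\overline{\widetilde V(z)}$. The two traces agree, so
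$$
\|\widetilde V\|_{W^{1,p}(\mathbb C)}\le C(1+\|u\|_{W^{1,p}}),\qquad p=2,4 .
$$
Moreover,
$$
\mathcal L(z-\zeta)=\widetilde V(z)-\widetilde V(\zeta),\qquad \mathcal L(\bar z-\zeta)=\widetilde V(\bar z)-\widetilde V(\zeta).
$$
Since $|\nabla^2\mathcal N_r(z)|\le C|z|^{-2}$, the main terms are bounded by a constant times
$$
\frac{|\widetilde V(z)-\widetilde V(\zeta)|}{|z-\zeta|^2}+\frac{|\widetilde V(\bar z)-\widetilde V(\zeta)|}{|\bar z-\zeta|^2}.
$$

In case (b) we apply Morrey's inequality. In case (a) we use the pointwise form of Poincaré's inequality,
$$
|\widetilde V(z_1)-\widetilde V(z_2)|\le C|z_1-z_2|^s\big(h(z_1)+h(z_2)\big),\qquad h=|\cdot|^{-1-s}*|\nabla\widetilde V| .
$$
The Hardy–Littlewood–Sobolev inequality gives $\|h\|_{2/s}\le C_s\|\nabla\widetilde V\|_2$, and we include $h(z)+h(\bar z)$ in $g$. In both cases $|\bar z-\zeta|\ge|z-\zeta|\ge c|x-y|$ yields (3.6). The interior term of (3.3) is treated in the same way, with a Sobolev extension of $u$ in place of $\widetilde V$. ∎

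We first use Proposition 3.1 with a fixed radius.

**Lemma 3.2.** *For every $2\le\ell<\infty$, we have $\sup_{[0,T]}\big(\|\rho-\bar\rho\|_\ell+\|P\|_\ell\big)\le C_\ell$.*

*Proof.* Take $r=r_*$ and fix $p\ge3$. Set
$$
m=p\beta+1,\qquad \tilde p=m/\beta,\qquad \rho_*=1+\|\rho_0\|_\infty,\qquad \Sigma=\{\rho>2\rho_*\},\qquad N=1+\|\rho\|_{L^m(\Sigma)} .
$$
By (3.1), $\Sigma$ has bounded measure and $P$ is bounded in $L^1(\Sigma)$. Off $\Sigma$, both $P$ and $\rho-\bar\rho$ are bounded in $L^2\cap L^\infty$. It therefore suffices to bound $N$.

Write $\|h\|_*=\|h\|_p+\|h\|_{\tilde p}$. Since $1/m+p/\tilde p=1$, Hölder's inequality gives
$$
\int\rho|h|^p\le CN\|h\|_*^p . \tag{3.7}
$$
By (3.1), $\rho u$ is bounded in $L^2(\Omega\setminus\Sigma)$, and its norm in $L^{2m/(m+1)}(\Sigma)$ is at most $CN^{1/2}$. Hence $\|\psi_r\|_*\le CN^{1/2}$.

Let
$$
f=\big(\theta(\rho)-\theta(\rho_*)+\psi_r\big)_+,\qquad Z=1+\int\rho f^p .
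$$
On $\Sigma$ we have $\rho^\beta\le C(f+|\psi_r|)$. So (3.7) gives $N^m\le CZ+CN^{1+p/2}$. As $1+p/2<m$, we conclude that
$$
N^m\le CZ. \tag{3.8}
$$

We next estimate the right side $\mathcal R$ of (3.5), using choice (a) with $s=1/\tilde p$. Let $\ell\in\{p,\tilde p\}$. Because $\beta>1$, we have $\ell<m$, and so $\|\rho u\|_\ell\le CN\|u\|_{H^1}$. The Hölder and Hardy–Littlewood–Sobolev inequalities give
$$
\|g\,I_s(\rho u)\|_\ell+\|I_s(g\rho u)\|_\ell\le C\|g\|_{2/s}\|\rho u\|_\ell\le CN(1+\mathcal D).
$$
Also $\|I_1\nabla\omega_b\|_\ell\le C(1+\|u\|_{H^1})$ and $\|P_-\|_\ell\le C$. Finally,
$$
\|I_2F\|_\ell\le C\big(\|F\|_{L^1(\Sigma)}+\|F\|_{L^2(\Omega\setminus\Sigma)}\big)\le C\big(1+N^{\beta/2}\mathcal D^{1/2}\big).
$$
Altogether $\|\mathcal R\|_*\le CN^\beta(1+\mathcal D)$. By (3.5), (3.7) and (3.8),
$$
Z'\le p\int\rho f^{p-1}\mathcal R\le CZ^{1-1/p}N^{\beta+1/p}(1+\mathcal D)\le C(1+\mathcal D)Z .
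$$
Since $f(0)\le|\psi_r(0)|$, we have $Z(0)\le C$. Gronwall's inequality and (3.8) complete the proof. ∎

Now define
$$
Y=C_1+\int\Big(\frac{F^2}{\nu}+\mu\omega^2-4\mu\det\nabla u\Big)+\alpha\int_{\partial\Omega}|w|^2ds .
$$
The identity $2|\mathbb Du|^2=2d^2+\omega^2-4\det\nabla u$ gives
$$
Y=C_1+\mathcal D-2\int Pd+\int P^2/\nu .
$$
By Lemma 3.2 we can choose $C_1$ so that $1+\frac12\mathcal D\le Y\le C(1+\mathcal D)$. Then
$$
\|u\|_{H^1}^2+\|F/\sqrt\nu\|_2^2\le CY,\qquad \int_0^TY\,dt\le C. \tag{3.9}
$$
Put $H=\|F\|_{H^1}+\|\omega\|_{H^1}+Y^{1/2}$ and $B=R^{\beta/2}Y^{1/2}$. By (2.6) and (3.2),
$$
H\le C\big(R^{1/2}A+Y^{1/2}\big). \tag{3.10}
$$
We have $\|F\|_2\le CB$ and $|d|\le C(|F|+|P|)$. Thus (2.1), (2.2) applied to $w$, and Lemma 3.2 give
$$
1+\|F\|_\ell+\|\omega\|_\ell+\|u\|_{W^{1,\ell}}\le C_\ell\,B^{2/\ell}H^{1-2/\ell},\qquad 2\le\ell<\infty. \tag{3.11}
$$

**Proposition 3.2.** *For every $\varepsilon>0$,*
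$$
\sup_{[0,T]}\log Y+\int_0^T\frac{A^2+|Y'|}{Y}\,dt+\int_0^TH\,dt\le C_\varepsilon R^{1+\varepsilon}. \tag{3.12}
$$

*Proof.* We use the admissible pair $(\dot u-b,\ddot q)$ in (2.5). For the stress term, note that
$$
\mathbb T=FI+\mu(\nabla u-\nabla u^T)-2\mu\operatorname{cof}\nabla u,\qquad \frac d{dt}\int\det\nabla u=\int\operatorname{cof}\nabla u:\nabla\dot u .
$$
Hence
$$
\int\mathbb T:\nabla\dot u=\int\big(F\operatorname{div}\dot u+\mu\,\omega\operatorname{curl}\dot u\big)-2\mu\frac d{dt}\int\det\nabla u .
$$
Here
$$
\operatorname{curl}\dot u=\dot\omega+\omega d,\qquad \operatorname{div}\dot u=D_t(F/\nu)+D_t(P/\nu)+\operatorname{tr}\big((\nabla u)^2\big).
$$
The continuity equation gives $|D_t(1/\nu)|\le\beta|d|/\nu$ and $|D_t(P/\nu)|\le C(1+|P|)|d|$. Using also $|F|/\nu\le|d|+C|P|$, we obtain
$$
\int\mathbb T:\nabla\dot u=\frac12\frac d{dt}\int\Big(\frac{F^2}\nu+\mu\omega^2-4\mu\det\nabla u\Big)+O\Big(\int(|F|+|\omega|)(|\nabla u|+|P|+1)|\nabla u|\Big).
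$$

For the friction term, $w\cdot(\dot u-b-E\ddot q)=w\cdot\dot w+w\cdot\dot E\dot q$, because $b$ is normal. Write $w=v\tau$ on the boundary. Then $\tau\cdot\partial_\tau u=\partial_\tau v+O(1)$ and $\int_{\partial\Omega}v^2\partial_\tau v\,ds=0$. Therefore
$$
\int_{\partial\Omega}w\cdot(\dot u-b-E\ddot q)\,ds=\frac12\frac d{dt}\int_{\partial\Omega}|w|^2ds+O(Y).
$$

The field $b$ has bounded support, with $|b|\le C(1+|u|)^2$ and $|\nabla b|\le C(1+|u|)(1+|u|+|\nabla u|)$. Since $|\mathbb T|\le C(|F|+|\nabla u|)$, Lemma 3.2 and (3.9) give
$$
\Big|\int\rho\dot u\cdot b\Big|+\Big|\int\mathbb T:\nabla b\Big|\le C(A+H)Y+C\int|u||\nabla u|^2 .
$$
The term $\nabla\Pi\cdot\ddot q$ is $O(A)$. Collecting these estimates,
$$
Y'+cA^2\le C(A+H)Y+C\int(|F|+|\omega|+|u|)|\nabla u|^2 .
$$

Let $\ell>3$. By Hölder's inequality and (3.11), the last integral is at most
$$
\big(\|F\|_\ell+\|\omega\|_\ell+\|u\|_\ell\big)\|\nabla u\|_\ell^{\frac2{\ell-2}}\|\nabla u\|_2^{2-\frac2{\ell-2}}\le C_\ell R^{\frac\beta{\ell-2}}HY .
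$$
Taking $\ell$ large, and using (3.10) and Young's inequality, we find
$$
Y'+\tfrac c2A^2\le C_\varepsilon R^{1+\varepsilon}Y^2 .
$$
Divide by $Y$ and integrate. By (3.9), this bounds $\log Y$, $\int A^2/Y$ and $\int(Y')_+/Y$. Since $Y\ge1$ and $Y(0)\le C$, it also bounds $\int|Y'|/Y$. Finally,
$$
\int_0^TA\,dt\le\Big(\int_0^T\frac{A^2}Y\,dt\Big)^{1/2}\Big(\int_0^TY\,dt\Big)^{1/2}\le C_\varepsilon R^{(1+\varepsilon)/2},
$$
and (3.10) gives the bound for $\int H$. ∎

We can now bound the density by applying Proposition 3.1 with a small radius.

**Proposition 3.3.** *We have*
$$
R+\sup_{[0,T]}Y+\int_0^T(A^2+H^2)\,dt\le C. \tag{3.13}
$$

*Proof.* Use (3.5) with choice (b) and
$$
r(t)=r_*\,R^{-4-\beta}\,Y(t)^{-1/2}.
$$
By (3.12), $\log(1/r)\le CR^2$ and $\int_0^T|r'|/r\,dt\le CR^2$.

Apply Hölder's inequality and (2.1) with $\ell=8+\log(1/r)$, so that $r^{-2/\ell}\le C$. For $s\in\{\frac12,1\}$ this gives
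$$
I_s(\rho u)\le CR\,r^{s-2/\ell}\|u\|_\ell\le CR^2r^sY^{1/2}.
$$
In particular, $|\psi_r|+I_1(\rho u)\le CR^{-2}$. Hence the last term of (3.5) has bounded time integral.

By (3.11), $g\le CR^{\beta/4}Y^{1/4}H^{1/2}$. Consequently
$$
g\,I_{1/2}(\rho u)+I_{1/2}(g\rho u)+I_1\nabla\omega_b\le CR^2r^{1/2}Y^{1/2}g\le C(YH)^{1/2}.
$$
For the remaining term, (3.11) with an arbitrary fixed $\ell$ gives
$$
r^{-2}I_2F\le Cr^{-2/\ell}\|F\|_\ell\le C_\ell(B/r)^{2/\ell}H^{1-2/\ell}\le C_\ell R^{(8+3\beta)/\ell}(Y+H).
$$

Now integrate (3.5) along particle paths and take $\ell$ large. By (3.9) and (3.12),
$$
\theta(\rho)\le C_\varepsilon R^{1+\varepsilon}\qquad\text{for every }\varepsilon>0 .
$$
It follows that $R^\beta\le C_\varepsilon R^{1+\varepsilon}$. Choosing $\varepsilon<\beta-1$ yields $R\le C$. The other bounds follow from (3.12) and (3.10). ∎

## 4. A priori estimates (II): the acceleration and the higher norms

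Set $\Lambda=1+\|u\|_{W^{1,4}}$. By (3.10), (3.11) and (3.13),
$$
\|\mathbb T\|_2\le C,\qquad \|u\|_\infty+\|\mathbb T\|_4+\|b\|_{H^1}\le C\Lambda,\qquad \Lambda^2\le C(1+A). \tag{4.1}
$$
To estimate $\dot u$, we differentiate (2.5) along a family of test fields that remains admissible.

**Lemma 4.1.** *We have*
$$
\sup_{[0,T]}tA^2+\int_0^Tt\|\dot u\|_{H^1}^2\,dt\le C. \tag{4.2}
$$

*Proof.* Fix a time $t_0>0$ and an admissible pair $(\xi,c)$ at that time. Keep $c$ constant. Write $\xi=\zeta+Ec$, and continue $\zeta$ in time by the linear equation
$$
\dot\zeta=-(\zeta\cdot\dot n)\,n
$$
along the flow. Then $D_t(\zeta\cdot n)=0$ on the boundary, so the pair stays admissible. Both $\dot n$ and $\dot E$ are linear in $(u,\dot q)$, with smooth coefficients of bounded support. Hence, with $Q=\|\xi\|_{H^1}+|c|$,
$$
\|\dot\xi\|_{H^1}+\|\dot\zeta\|_{H^1}\le C\Lambda Q .
$$

Differentiate (2.5) at $t_0$; this is justified by Lemma 2.1. We use
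$$
\frac d{dt}\int\mathbb T:\nabla\xi=\int\Big(\dot{\mathbb T}:\nabla\xi+\mathbb T:(\nabla\dot\xi-\nabla\xi\nabla u+d\,\nabla\xi)\Big),
$$
$$
\frac d{dt}\int_{\partial\Omega}w\cdot\zeta\,ds=\int_{\partial\Omega}\big(\dot w\cdot\zeta+w\cdot\dot\zeta+(w\cdot\zeta)\,\tau\cdot\partial_\tau u\big)\,ds .
$$
By the duality of $H^{1/2}$ and $H^{-1/2}$ on the boundary, the last term is at most $C\|(w\cdot\zeta)\tau\|_{H^1}\|u\|_{H^1}\le C\Lambda Q$. Since the density is bounded,
$$
\dot{\mathbb T}=2\mu\mathbb D\dot u+\lambda\operatorname{div}\dot u\,I+O(|\nabla u|^2+|\nabla u|).
$$
Also $|\int\rho\dot u\cdot\dot\xi|\le CA\Lambda Q$. In view of (4.1), we obtain
$$
\begin{aligned}
\int\rho\ddot u\cdot\xi+M\dddot q\cdot c&+\int\big(2\mu\mathbb D\dot u:\mathbb D\xi+\lambda\operatorname{div}\dot u\operatorname{div}\xi\big)\\
&+\alpha\int_{\partial\Omega}\dot w\cdot\zeta\,ds\le C(1+A)^{3/2}Q .
\end{aligned}\tag{4.3}
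$$

Choose $(\xi,c)=(\dot u-b,\ddot q)$ at $t_0$, and put
$$
Z_1=\int\rho|\dot u-b|^2+M\ddot q\cdot\ddot q .
$$
Then $1+Z_1$ is comparable to $1+A^2$. On the bounded support of $b$,
$$
|\dot b|\le C(1+|u|)(|\dot u|+|\ddot q|)+C(1+|u|)^3,
$$
so $\|\sqrt\rho\,\dot b\|_2\le C\Lambda(1+A)$. The first two terms of (4.3) therefore equal $\frac12Z_1'$, up to an error bounded by a constant times the right side. In the other two terms we substitute $\dot u=\xi+b$ and $\dot w=\zeta+b-\dot E\dot q$. Using (4.1) again,
$$
\tfrac12Z_1'+2\mu\|\mathbb D\xi\|_2^2\le C(1+A)^{3/2}\big(\|\xi\|_{H^1}+|\ddot q|\big).
$$
By (3.2) and Young's inequality,
$$
Z_1'+c\|\dot u-b\|_{H^1}^2\le C(1+A^2)(1+Z_1).
$$
By (3.13), $A^2$ and $Z_1$ have bounded time integrals. In particular $\liminf_{t\to0}tZ_1=0$. Multiply the last inequality by $t$ and apply Gronwall's inequality. Together with (4.1), this proves (4.2). ∎

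The estimate of $\nabla\rho$ now proceeds as in [17].

**Proposition 4.1.** *Let $\mathcal G=\Lambda+\|\rho\dot u\|_4$. There is a constant $\widetilde C$, depending in addition on $\|\nabla\rho_0\|_2+\|\nabla\rho_0\|_4$, such that*
$$
\sup_{[0,T]}\big(\|\nabla\rho\|_2+\|\nabla\rho\|_4\big)+\int_0^T\big(\mathcal G^{9/8}+\|u\|_{H^2}^2\big)dt\le\widetilde C,\qquad \|u\|_{W^{2,4}}\le\widetilde C\,\mathcal G. \tag{4.4}
$$
*Moreover, $\inf\rho\ge C^{-1}\inf\rho_0$.*

*Proof.* Interpolation between $L^2$ and $L^8$ gives $\|\rho\dot u\|_4\le CA^{1/3}\|\dot u\|_{H^1}^{2/3}$. By Hölder's inequality,
$$
\int_0^T\|\rho\dot u\|_4^{9/8}dt\le C\Big(\int_0^TA^2\Big)^{3/16}\Big(\int_0^Tt\|\dot u\|_{H^1}^2\Big)^{3/8}\Big(\int_0^Tt^{-6/7}\Big)^{7/16}\le C .
$$
So $\mathcal G$ is bounded in $L^{9/8}(0,T)$. By (2.6),
$$
\|F\|_{W^{1,4}}+\|\omega\|_{W^{1,4}}+\|d\|_\infty\le C\mathcal G .
$$
The lower bound for $\rho$ now follows from $D_t\log\rho=-d$.

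Differentiating $d=(F+P)/\nu$ and applying (2.2) and (2.3) to $w$, we get
$$
\|u\|_{W^{2,4}}\le C\mathcal G(1+\|\nabla\rho\|_4),\qquad \|\nabla u\|_\infty\le C\mathcal G\log(e+\mathcal G)\log(e+\|\nabla\rho\|_4). \tag{4.5}
$$
The field $\Psi=\nu\nabla\rho$ is comparable in size to $\nabla\rho$, and it satisfies
$$
D_t\Psi=-\nabla u^T\Psi-\nabla\big(\rho(F+P)\big).
$$
Thus, for $p=2,4$,
$$
\frac d{dt}\|\Psi\|_p\le C\big(\mathcal G+\|\nabla u\|_\infty\big)\|\Psi\|_p+C\|\nabla F\|_p. \tag{4.6}
$$
For $p=4$, (4.5) and (4.6) give
$$
\frac d{dt}\log(e+\|\Psi\|_4)\le C\mathcal G\log(e+\mathcal G)\,\log(e+\|\Psi\|_4).
$$
The coefficient is integrable, so $\|\nabla\rho\|_4$ is bounded. Then (4.5) bounds $\int_0^T\|\nabla u\|_\infty dt$, and (4.6) with $p=2$ bounds $\|\nabla\rho\|_2$. Finally, (2.2) gives
$$
\|u\|_{H^2}\le C\big(H+\|\nabla\rho\|_2+\Lambda\|\nabla\rho\|_4\big),
$$
which is square integrable by (3.13) and (4.1). ∎

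## 5. Proofs of Theorems 1.1 and 1.2

### 5.1. Proof of Theorem 1.1

Since $H^2\subset W^{3/2,4}$, Lemma 2.1 provides a unique maximal solution. Suppose that $T^*<\infty$. By (3.1), $\dot q$ is bounded, so $q(t)$ has a limit $q^*\in\overline{\mathcal Q}$.

Assume for contradiction that $q^*\in\mathcal Q$. Then $K=q([0,T^*))\cup\{q^*\}$ is a compact subset of $\mathcal Q$. All estimates of Sections 3 and 4 hold uniformly for $T<T^*$. In particular, the density is bounded above and below, and $\rho-\bar\rho$ is bounded in $H^1\cap W^{1,4}$.

On $(T^*/2,T^*)$, (4.2) shows that $\ddot q$ is bounded and that
$$
\dot u\in L^\infty L^2\cap L^2H^1\subset L^4L^4 .
$$
Hence $\mathcal G\in L^4(T^*/2,T^*)$, and (4.4) gives $u\in L^2H^2\cap L^4W^{2,4}$ on that interval.

The flow map therefore converges as $t\to T^*$ to a diffeomorphism of class $W^{2,4}_{\rm loc}$, and the Lagrangian velocity belongs to $W^{2,1}_2\cap W^{2,1}_4$ up to $T^*$. By the trace theorem, the velocity has a limit in $H^1\cap W^{3/2,4}$ which satisfies (1.3). The density and $\dot q$ also have limits, and these data satisfy the hypotheses of Lemma 2.1. Restarting at $T^*$ extends the solution, contrary to maximality. Thus $q^*\in\partial\mathcal Q$. ∎

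### 5.2. Proof of Theorem 1.2

Put $\rho_0^\varepsilon=\max(\rho_0,\varepsilon)$ for small $\varepsilon>0$. Let $u_0^\varepsilon$ minimize
$$
\|v-u_0\|_2^2+\varepsilon\Big(2\mu\|\mathbb Dv\|_2^2+\alpha\int_{\partial\Omega}|v-Eq_1|^2ds\Big)
$$
among fields $v\in H^1$ with $(v-Eq_1)\cdot n=0$. By elliptic regularity, $u_0^\varepsilon\in H^2$ and satisfies both conditions in (1.3). Comparison with $v=u_0$ and Korn's inequality show that $u_0^\varepsilon\to u_0$ in $H^1$.

Let $(\rho^\varepsilon,u^\varepsilon,q^\varepsilon)$ be the solutions given by Theorem 1.1, with maximal times $T^*_\varepsilon$. If $T^*_\varepsilon$ is finite, extend $q^\varepsilon$ beyond it by its limit in $\partial\mathcal Q$. By (3.1), the curves $q^\varepsilon$ are uniformly Lipschitz. A subsequence converges locally uniformly to a curve $q$. Let $T^*\in(0,\infty]$ be the first time at which $q$ meets $\partial\mathcal Q$.

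Fix $T<T^*$. For small $\varepsilon$, the curves $q^\varepsilon|_{[0,T]}$ lie in one compact subset of $\mathcal Q$. Hence $T^*_\varepsilon>T$. None of the constants in (3.13), (4.2) and (4.4) depends on $\inf\rho_0^\varepsilon$, so the bounds (1.7) hold uniformly in $\varepsilon$.

In particular $q^\varepsilon\to q$ in $C^1([0,T])$. The flow of $E(x,q^\varepsilon)\dot q^\varepsilon$ maps $\Omega(q_0)$ onto $\Omega(q^\varepsilon(t))$. These maps converge in $C^1$ in time, together with all their spatial derivatives. We use them to transfer the equations to $\Omega(q_0)$.

The equations and (1.7) bound $\rho^\varepsilon_t$ in $L^\infty(0,T;L^2)$ and $(\rho^\varepsilon u^\varepsilon)_t$ in $L^2(0,T;L^{3/2}_{\rm loc})$. They also bound $u_t^\varepsilon$ in $L^2(t_0,T;L^2)$ for each $t_0>0$. By the Aubin–Lions lemma, along a further subsequence:

- $\rho^\varepsilon$ converges locally uniformly;
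- $\rho^\varepsilon u^\varepsilon$ converges in $C([0,T];L^2_{\rm loc})$;
- $u^\varepsilon$ converges in $L^2(t_0,T;H^1_{\rm loc})$ for each $t_0>0$.

The stresses are bounded in $L^{9/8}(0,T;W^{1,4})$, so their boundary traces converge weakly. We may therefore pass to the limit in (1.1)–(1.5), and (1.7) follows by lower semicontinuity. A diagonal argument as $T\to T^*$ completes the proof. ∎
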